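\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ub}{\underline{u}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\Nb}{\underline{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\hsD}{\widehat{\mathsf D}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ii}{\mathrm i}

\title{Formation of trapped surfaces from non-abelian short pulses\\ in the Einstein--Yang--Mills system}
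\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove semi-global existence and trapped surface formation for the Einstein--Yang--Mills system, without symmetry, for short pulses whose colour components do not commute. The theorem of Athanasiou, Mondal and Yau covers a pulse of fixed profile only if it is abelian to leading order, and it requires energy in every direction. We remove both restrictions: every non-zero profile of sufficiently large amplitude forms a trapped surface, for every compact gauge group and every coupling constant. In this regime the colour charge density is comparable to the mass and the incoming energy is no longer approximately conserved. We show that the resulting repulsion can reduce the trapping radius by an arbitrarily large factor, but that the front of the pulse always collapses. The estimates are uniform up to past null infinity.
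\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathfrak g$ be the Lie algebra of a compact group, with an invariant inner product. We consider a $(3+1)$-dimensional Lorentzian metric $\mathbf g$ and a $\mathfrak g$-valued potential $\sA$, with curvature $F$, that solve the Einstein--Yang--Mills system
\begin{equation}\label{EYM}
\mathrm{Ric}(\mathbf g)_{\mu\nu}=\langle F_{\mu\rho},F_\nu{}^\rho\rangle-\tfrac14\mathbf g_{\mu\nu}\langle F_{\rho\sigma},F^{\rho\sigma}\rangle,\qquad \widehat{\mathbf D}^\mu F_{\mu\nu}=0 .
\end{equation}
The \emph{coupling constant} is the least $\lambda$ such that $|[X,Y]|\le\lambda|X||Y|$ on $\mathfrak g$. If $\mathfrak g$ is not abelian, rescaling the inner product produces any $\lambda>0$.

\subsection{Historical background}

A closed spacelike surface is \emph{trapped} if both of its future null expansions are negative. Penrose \cite{Pe} showed that such a surface, together with the null energy condition and a non-compact Cauchy hypersurface, forces geodesic incompleteness. Christodoulou \cite{Ch} proved that trapped surfaces form in vacuum from a short pulse of radiation that is strong in every direction. Klainerman and Rodnianski \cite{KR} admitted large angular derivatives by means of a parabolic scaling. An and Luk \cite{AL} found a scale-critical criterion, and An \cite{An} obtained one from past null infinity using the signature for decay rates. Klainerman, Luk and Rodnianski \cite{KLR} removed the isotropy assumption in vacuum by deforming the spheres along an incoming cone. See An--Han \cite{AH} for the associated apparent horizons and Chen--Klainerman \cite{CK} for spacelike data.

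The criterion of \cite{An} was extended to Maxwell fields by An and Athanasiou \cite{AA}, to \eqref{EYM} by Athanasiou, Mondal and Yau \cite{AMY}, and to charged scalar fields by Shen and Wan \cite{SW}. These arguments rest on the fact that the energy of the pulse per solid angle is almost conserved as it travels inwards; see \cite{SIY} for a formulation for general matter. In spherical symmetry, a criterion for \eqref{EYM} with non-trivial incoming data is given in \cite{AMY2}.

\subsection{Non-abelian pulses}

In \cite{AMY} the pulse has width $1$, and its potential has size $a^{1/2}$ with $a$ large, so that its mass has size $a$. The term $d\sA$ in the magnetic charge density then has size $a^{1/2}$, whereas the commutator has, in general, size $a$. The hypotheses of \cite{AMY} keep the charge density at size $a^{1/2}$. As we explain at \eqref{commute}, for a fixed profile this forces the leading commutators to vanish.

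Without that restriction the charge density is comparable to the mass. The Yang--Mills non-linearity is then of order one at the Schwarzschild radius, and it scatters a definite fraction of the energy out of the pulse. Yang--Mills repulsion is known to balance gravity in static solutions \cite{BM,SWYM}, and the concluding remarks of \cite{AMY} ask when it leads to non-trapping. We answer this question for short pulses of fixed profile and large amplitude.

\subsection{Main results}

We use a double null gauge
\[
\mathbf g=-4\Omega^2du\,d\ub+\gamma_{AB}(d\theta^A-\mathbf b^Adu)(d\theta^B-\mathbf b^Bdu),
\]
with outgoing cones $H_u$, incoming cones $\Hb_{\ub}$ and spheres $S_{u,\ub}$. We write $\mathring\gamma$ for the round metric of $\Sp$ and $d\omega$ for its area measure, normalized to have mass one. A \emph{pulse} is a smooth characteristic data set on $H_{u_\infty}\cap\{\ub\le1\}$ and $\Hb_0$, with $\Omega=1$ on both, that joins smoothly onto Minkowski space in $\ub\le0$. There $\gamma=(\ub-u)^2\mathring\gamma$, $\mathbf b=0$ and $F=0$. We always impose
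\begin{equation}\label{gauge}
\sA(\partial_{\ub})=0,\qquad \sA=0\ \text{ for }\ub\le0 .
\end{equation}
This fixes $\sA$ up to a constant gauge transformation.

Let $\hat\chi$ be the shear of $H_{u_\infty}$ and let $\alpha^F=F(\cdot,\partial_{\ub})$, restricted to the spheres. Let $\nabla$ be the connection of $\gamma$, let $\hn=\nabla+[\sA,\cdot]$, and let $\nabla_4,\hn_4$ be the projected derivatives along $\partial_{\ub}$. Given $a\ge1$, put
\[
(\sX,\ \sY,\ \sD,\ \hsD)=a^{-1/2}|u_\infty|\;(\hat\chi,\ \alpha^F,\ \nabla,\ \hn).
\]
Throughout, constants may depend on $\mathfrak g$ and its inner product. They never depend on $u_\infty$.

\begin{theorem}[Semi-global existence]\label{T1}
For every $\cI>0$ and $T\ge4$ there is $a_0$ with the following property. Let $a\ge a_0$ and $u_\infty<-a/T$. Every pulse with
\begin{equation}\label{H1}
\sum_{i\le7,\ k\le1}\ \sup_{H_{u_\infty}}\Big(|\sD^i\nabla_4^k\sX|+|\hsD^i\hn_4^k\sY|\Big)\le\cI
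\end{equation}
has a unique smooth development in the double null gauge on
\[
\mathcal M_T=\{u_\infty\le u\le-a/T,\ 0\le\ub\le1\}.
\]
\end{theorem}

In \cite{AMY} one has $T=4$, and the bounds are imposed with $a^{1/2}\sD$ and $a^{1/2}\hsD$ in place of $\sD$ and $\hsD$.\footnote{At least ten angular and three null derivatives are assumed in \cite{AMY}, in $L^2$ for $\alpha^F$. With the null derivative taken first, as in the norms propagated there, these bounds imply \eqref{H1} by Sobolev embedding.} Thus \eqref{H1} allows each angular derivative to be larger by a factor $a^{1/2}$. This is the size of $[\sA,\cdot]$.

\begin{theorem}[Formation of trapped surfaces]\label{T2}
For every $\cI,E_*>0$ there are $T,a_0$ and $\kappa>0$ with the following property. Let $a\ge a_0$ and $u_\infty<-a/4$. Suppose that a pulse satisfies \eqref{H1} and
\begin{gather}
\int_0^1\!\!\int_{\Sp}\big(|\sX|^2+|\sY|^2\big)\,d\omega\,d\ub\ge E_*,\label{H2}\\
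\int_0^1\!\!\int_{\Sp}\Big(|\sD\sX|+\min\{|\sD\sY|,|\hsD\sY|\}\Big)\,d\omega\,d\ub\le\kappa .\label{H3}
\end{gather}
Then $\Hb_1\cap\mathcal M_T$ contains a smooth trapped sphere.
\end{theorem}

Condition \eqref{H2} concerns only the total energy. Condition \eqref{H3} asks that the angular frequency be small compared with $a^{1/2}$, and it does not restrict the commutators. For the data of \cite{AMY} its left side is $O(a^{-1/2})$. If $|u_\infty|\ge\cI^2a$, the initial cone has positive expansion by \eqref{trchi} below, so the trapped surface arises in evolution.

The basic examples are the following. A \emph{profile} is a pair $(\psi,\mathcal A)$, consisting of a trace-free symmetric tensor and a $\mathfrak g$-valued one-form on $\Sp$, which are smooth in $(\ub,\theta)$ for $\ub\le1$ and vanish for $\ub\le0$. Its pulse of amplitude $a$ is
\begin{equation}\label{profile}
\gamma=\varpi^2u_\infty^2\,\mathring\gamma\exp\big(2a^{1/2}\psi/|u_\infty|\big),\qquad \sA=a^{1/2}\mathcal A\qquad\text{on }H_{u_\infty},
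\end{equation}
where $\varpi$ is determined by the Raychaudhuri equation. For these data
\begin{equation}\label{commute}
a^{1/2}\hsD_A\sY_B=-a^{1/2}[\mathcal A_A,\partial_{\ub}\mathcal A_B]+O(1).
\end{equation}
Hence they satisfy the hypotheses of \cite{AMY} uniformly in $a$ only if $[\mathcal A_A,\partial_{\ub}\mathcal A_B]\equiv0$ for all $A,B$.

\begin{theorem}[Every profile collapses]\label{T3}
Let $(\psi,\mathcal A)$ be a profile that does not vanish identically. There are $T$ and $a_0$ such that the following hold for $a\ge a_0$ and $u_\infty<-a/4$.
\begin{enumerate}
\item[(a)] The development of \eqref{profile} contains a trapped sphere in $\mathcal M_T$.
\item[(b)] If $\lambda\le1$ and
\begin{equation}\label{iso}
\int_0^1\big(|\partial_{\ub}\psi|^2+|\partial_{\ub}\mathcal A|^2\big)\,d\ub\ge1\quad\text{at every point of }\Sp,
\end{equation}
then $S_{-a/4,1}$ is trapped.
\end{enumerate}
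\end{theorem}

The inner product $-\tr(XY)$ on real skew matrices, which is the normalization of \cite{AMY}, has $\lambda\le1$.\footnote{If $X$ has eigenvalues $\pm\ii\sigma_k$, then $|X|^2=2\sum\sigma_k^2$. The non-zero eigenvalues of $\operatorname{ad}X$ on $\mathfrak{so}(n)$ are among $\ii(\pm\sigma_j\pm\sigma_k)$, $j\ne k$, and $\pm\ii\sigma_k$. All have modulus at most $|X|$.} So (b) gives the exact conclusion of \cite{AMY} for all non-commuting profiles. The last theorem shows that a bound on $\lambda$ is needed in (b), and that \eqref{H3} cannot be dropped from Theorem \ref{T2}.

\begin{theorem}[Non-trapping]\label{T4}
Let $u_\infty\le-2a$.
\begin{enumerate}
\item[(a)] For every $T$ there are an invariant inner product on $\mathfrak{su}(2)$ and a profile satisfying \eqref{iso} such that $\mathcal M_T$ contains no trapped surface when $a$ is large.
\item[(b)] There are $\cI,E_*>0$ and a family of vacuum pulses satisfying \eqref{H1} and \eqref{H2} such that, for every $T$, $\mathcal M_T$ contains no trapped surface when $a$ is large.
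\end{enumerate}
\end{theorem}

The proof starts from the parabolic scaling of \cite{KR}, which Carruth \cite{Ca} recently used to turn the vacuum problem into a small data problem. We combine it with a conformal inversion and with Friedrich's conformal field equations \cite{Fr}. The gravitational field becomes small, but the Yang--Mills field stays large. We control the latter by the light cone argument of Eardley and Moncrief \cite{EM}. The trapped surface is a graph in $\Hb_1$, as in \cite{KLR}. Conservation of the incoming energy is replaced by a lower bound for the energy that remains in the pulse (Proposition \ref{retain}), applied to a thin layer at its front (Lemma \ref{front}).

\section{Setup}

\subsection{The rescaled double null gauge}

Put
\[
\eps=a^{-1/2},\qquad t=a/|u|,\qquad t_0=a/|u_\infty|,\qquad v=\ub,\qquad g=(\eps t)^2\mathbf g .
\]
Then $\mathcal M_T=\{t_0\le t\le T,\ 0\le v\le1\}$ and
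\[
g=-4\Omega^2dt\,dv+h_{AB}(d\theta^A-b^Adt)(d\theta^B-b^Bdt).
\]
In the Minkowskian region $h=(1+\eps^2tv)^2h_0$, where $h_0=a\mathring\gamma$. From now on norms and contractions refer to $g$, and $D$ is its connection. The Yang--Mills equations are conformally invariant, so they hold for $g$.

The symbols $\lesssim$ and $O(\cdot)$ involve constants that depend on $\cI$ and $T$, but not on $\eps$ or $t_0\in(0,T)$.

\subsection{Choice of coordinates and frame}

Fix any point of $\Sp$, and take stereographic coordinates $x=(x^1,x^2)$ centred there, scaled so that $h_0=(1+\eps^2|x|^2/4)^{-2}|dx|^2$. We work in $|x|\le2T+3$. All estimates are uniform in the centre. Let
\[
e_4=-2Dt=\Omega^{-2}\partial_v,\qquad e_3=\partial_t+b^i\partial_i,\qquad e_A=e_A^i\partial_i\quad(A=1,2).
\]
Here $(e_1,e_2)$ is the orthonormal frame of the spheres with $e_A^i=(1+\eps^2|x|^2/4)\delta_A^i$ on $v=0$ and $g(D_4e_1,e_2)=0$. Note that $g(e_3,e_4)=-2$. Greek indices refer to this frame unless stated otherwise.

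Set $\Gamma_{\rho\mu\nu}=g(D_\rho e_\mu,e_\nu)$ and $\chi_{AB}=\Gamma_{A4B}$. Since $e_4$ is geodesic and $e_3$ is pregeodesic,
\begin{equation}\label{zero}
\Gamma_{4\mu\nu}=0\ \text{ unless }\{\mu,\nu\}=\{3,A\},\qquad\Gamma_{33A}=0 .
\end{equation}
Define $\sX_{AB}=\hat\chi_{AB}/(\eps t)$ and $\sY_A=F_{A4}$. On $t=t_0$ these are the orthonormal components of the tensors in the introduction, and $\sD,\hsD$ become the connections $\nabla,\hn$ of $h$.

\subsection{The Einstein--Yang--Mills system in the rescaled gauge}

Our curvature convention is $[D_\rho,D_\sigma]\xi_\mu=R_{\rho\sigma\mu\nu}\xi^\nu$. Introduce
\[
W=t^{-1}\mathrm{Weyl}(g),\qquad P=t^{-1}D^2t,\qquad G_{\rho\mu\nu}=\widehat D_\rho F_{\mu\nu}.
\]
Then $P_{4\mu}=0$ and $P_{AB}=-\chi_{AB}/(2t)$. We write $*$ for a linear combination, with constant coefficients, of products of frame components, including brackets and inner products.

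Let $\mathfrak T=F*F$ be the stress tensor computed with $g$. By \eqref{EYM}, the Schouten tensor of $\mathbf g$ is $\frac12\eps^2t^2\mathfrak T$. Since $|Dt|^2=0$, the conformal transformation law shows that the Schouten tensor of $g$ is $L=-P+\frac12\eps^2t^2\mathfrak T$. Thus
\begin{equation}\label{Riem}
R_{\rho\sigma\mu\nu}=tW_{\rho\sigma\mu\nu}+g_{\rho\mu}L_{\sigma\nu}+g_{\sigma\nu}L_{\rho\mu}-g_{\rho\nu}L_{\sigma\mu}-g_{\sigma\mu}L_{\rho\nu}.
\end{equation}
Insert this in $D_\rho(tP_{\sigma\mu})-D_\sigma(tP_{\rho\mu})=R_{\rho\sigma\mu\nu}D^\nu t$. The products of $P$ with $Dt$ cancel. Dividing by $t$ and taking $\rho=4$, we get
\begin{equation}\label{Peq}
e_4P_{\sigma\mu}=-\tfrac12W_{4\sigma\mu4}+\Gamma*P+\eps^2t\,F*F .
\end{equation}
The divergence of $W$ is $t^{-1}$ times the $\mathbf g$-divergence of the Weyl tensor. The two connections differ by terms linear in $t^{-1}Dt$. The Bianchi identity of $\mathbf g$ therefore gives
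\begin{equation}\label{Weq}
D^\mu W_{\mu\nu\rho\sigma}=\eps^2(t\,F*G+F*F).
\end{equation}
These are the equations of \cite{Fr} for a conformal factor that is an optical function. They contain no negative power of $t$, which is why our estimates are uniform in $u_\infty$.

The connection and the frame satisfy
\begin{gather}
e_\rho\Gamma_{\sigma\mu\nu}-e_\sigma\Gamma_{\rho\mu\nu}=R_{\rho\sigma\nu\mu}+\Gamma*\Gamma,\label{Cartan}\\
[e_4,e_3]=e_4(b^i)\partial_i+e_3(\log\Omega^2)e_4,\qquad[e_4,e_A]=e_4(e_A^i)\partial_i+e_A(\log\Omega^2)e_4,\label{frame}
\end{gather}
where each commutator is also of the form $\Gamma*e$. Let $V=(V^+,V^-)$, with
\[
V^-=(\log\Omega,\ \Gamma_{\rho3A}),\qquad V^+=(b^i,\ e_A^i-\delta_A^i,\ P,\ \text{the other }\Gamma).
\]
By \eqref{zero}, the equations \eqref{Peq}, \eqref{Cartan} and \eqref{frame} contain a transport system
\begin{equation}\label{transport}
\begin{aligned}
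\partial_vV^+&=Q^+(t,V)\cdot(V,\ W_0,W_1,W_2,W_3,\ \eps^2F*F),\\
e_3V^-&=Q^-(t,V)\cdot(V,\ W_3,W_4,\ \eps^2F*F).
\end{aligned}
\end{equation}
Here $Q^\pm$ are real-linear maps that depend smoothly on $t\in[0,T]$ and $V$, and $W_0,\dots,W_4$ are the Newman--Penrose components \cite{NP} of $W$. We normalize $W_0=\sqrt2(W_{4114}+\ii W_{4124})$. The corresponding components of $F$ are
\[
F_0=F_{14}+\ii F_{24},\qquad F_1=\tfrac12F_{34}-\ii F_{12},\qquad F_2=F_{31}-\ii F_{32}.
\]
With suitable constant factors in $W_1,\dots,W_4$, the Yang--Mills equations ($n=2$) and \eqref{Weq} ($n=4$) both take the form
\begin{equation}\label{hyp}
e_3\Psi_j=(e_1+\ii e_2)\Psi_{j+1}+f_j,\qquad e_4\Psi_{j+1}=(e_1-\ii e_2)\Psi_j+f_j',\qquad0\le j<n .
\end{equation}
Commuting the Yang--Mills equations with $\widehat D_\rho$ gives the same form for each two-form $G_\rho$. The sources $f=(f_j,f'_j)$ are
\begin{equation}\label{sources}
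\begin{aligned}
f[F]&=(\Gamma,\sA)*F,\\
f[G]&=(\Gamma,\sA)*G+F*F+R*F,\\
f[W]&=\Gamma*W+\eps^2(t\,F*G+F*F).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{AF}
\partial_v\sA_t=F_{vt},\qquad\partial_v\sA_i=F_{vi},\qquad e_\rho F_{\mu\nu}=G_{\rho\mu\nu}+(\Gamma,\sA)*F .
\end{equation}
The first two right sides are combinations of $F_0$ and $F_1$, with coefficients smooth in $V$. The Yang--Mills equations express every component of $G$, other than $G_{44A}$ and $G_{33A}$, through the components $G_{B\mu\nu}$.

Finally, the Raychaudhuri equation for $y=\tr\chi/(\eps^2t)$ reads
\begin{equation}\label{Ray}
e_4y=-\tfrac12\eps^2ty^2-t(|\sX|^2+|\sY|^2),\qquad y|_{v=0}=2 .
\end{equation}
On $v=0$ the fields $W,\sA,F,G$ vanish. There $V$ and its $(t,x)$-derivatives are $O(\eps^2)$, by the explicit form of $g$ and the identity $P=-L$.

\subsection{Signature}

Suppose that a component has $n_3$ indices equal to $3$ and $n_4$ equal to $4$. We give it the \emph{weight} $n_3-n_4+d$, where $d=0$ for $P$, $d=1$ for $\Gamma,\sA,F$, and $d=2$ for $W,G$. The derivatives $e_4,e_A,e_3$ have weights $0,1,2$. For $\Gamma$, $F$ and $W$ this is twice the signature of \cite{An,AMY}. In particular $F_j$ and $W_j$ have weight $j$.

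By \eqref{zero}, all components of negative weight vanish. The equations above are covariant under constant boosts of $(e_3,e_4)$, once each factor $Dt$ is restored and counted as an index $3$. Comparing the values of $d$, we see that \emph{in \eqref{Peq}, \eqref{Cartan} and \eqref{hyp}, and in the last equation of \eqref{AF}, no monomial has greater total weight than the left side}. In \eqref{Cartan} the weight of $P$ is lower by two.

\subsection{Norms}

For $t_1\le T$ and $v_1\le1$, consider the convex set
\[
\cK=\{t_0\le t\le t_1,\quad0\le v\le v_1,\quad|x|\le1+2(T+1-t-v)\}.
\]
Let $\|\cdot\|_k$ be the $H^k$ norm on the $x$-disc of $\cK$ over $(t,v)$. The radii of these discs lie in $[1,2T+3]$, so the Sobolev and Moser inequalities hold uniformly. For $\Psi$ as in \eqref{hyp}, define the flux norm
\[
\|\Psi\|_\cF^2=\sup_t\sum_{j<n}\int_0^{v_1}\|\Psi_j\|_4^2\,dv+\sup_v\sum_{j>0}\int_{t_0}^{t_1}\|\Psi_j\|_4^2\,dt .
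\]
It controls every component in $L^2_{t,v}H^4$. The total norms are
\[
\mathcal G=\sup_{t,v}\|V\|_4+\|W\|_\cF,\qquad\mathcal Y=\sup_{t,v}\|(\sA,F)\|_4+\sum_\rho\|G_\rho\|_\cF .
\]

\section{Preliminary estimates}

\subsection{Estimates on the initial cone}

\begin{proposition}\label{data}
Assume \eqref{H1} and let $\eps$ be small. On $t=t_0$, the components of $\eps^{-1}\Gamma$, $\eps^{-1}W$, $F$ and $G$ of weight $w\le3$ are $O(1)$ in $C^{7-w}_x$. The same holds for the $\partial_v$-derivatives of $\eps^{-1}\Gamma$ and $F$.
\end{proposition}

\begin{proof}
On this cone $e_4=\partial_v$ and $\chi_{AB}=\eps t_0(\sX_{AB}+\frac12\eps y\delta_{AB})$. Equation \eqref{Ray} bounds $y$. Commuting it with $\nabla$, by means of $[\nabla_4,\nabla]\phi=\chi*\nabla\phi+\nabla\chi*\phi$, bounds $\nabla^iy$ and $\nabla^i\partial_vy$ for $i\le7$.

To pass to coordinate derivatives we use $\partial_ve_A^i=-\chi_{AB}e_B^i$ and $\partial_v\sA_i=F_{vi}$. The $j$-th coordinate derivatives of a tensor differ from its $j$-th gauge covariant derivatives by terms linear in $\partial_x^je_A^i$, and by terms with fewer than $j$ derivatives on each factor. Induction on $j$ and Gr\"onwall's inequality therefore bound
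\[
\eps^{-1}(e_A^i-\delta_A^i),\qquad\sA_i,\qquad\partial_v^k(\sX,\sY,y)\quad(k\le1)
\]
in $C^7_x$. This controls $\eps^{-1}P_{AB}$ and its $v$-derivative, and then $\eps^{-1}W_0$ by \eqref{Peq}. The claim follows for $w=0$.

Let $1\le w\le3$ and assume the claim for smaller weights. Since $\Omega=1$, \eqref{frame} gives $\Gamma_{43A}=-\Gamma_{A43}$. Every other non-zero $\Gamma$ of weight $w$ has an $e_4$-equation \eqref{Cartan}. The only derivative on the right of such an equation is $e_B\Gamma_{43A}$, which occurs for $w=2$. The only components of $P$ that occur are the $P_{AB}$, because non-zero $\Gamma$ have weight at most $2$. The components $W_w$ and $F_w$ have the $e_4$-equations \eqref{hyp}. The components of $G$ of weight $w$ are expressed through the $G_{B\mu\nu}$, and hence by \eqref{AF} through $e_BF_{w-1}$ and $(\Gamma,\sA_B)*F$.

By the weight rule, the components of $(\eps^{-1}\Gamma,\eps^{-1}W,F)$ of weight $w$ thus solve a linear system of ordinary differential equations in $v$. Its coefficients and sources involve only quantities already estimated and their first $x$-derivatives. They are $O(1)$ in $C_x^{7-w}$, because each term in the equations for $\Gamma$ and $W$ contains a factor $\Gamma$, $P$, $W$ or $\eps^2$. Integrating from $v=0$ completes the induction.
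\end{proof}

\subsection{Bootstrap assumptions}

Suppose that a smooth solution exists for $t\le t_1$ and $v\le v_1$. We shall prove
\begin{equation}\label{goal}
\mathcal G\lesssim\eps,\qquad\mathcal Y\lesssim1 .
\end{equation}
These bounds hold for $v_1=0$. By continuity in $v_1$ it suffices to prove them under the assumptions
\begin{equation}\label{boot}
\mathcal G\le\eps^{2/3},\qquad\mathcal Y\le M,
\end{equation}
with implicit constants independent of $M$. We may take $\eps$ small in terms of $M$. Constants that depend on $M$ are written $C_M$.

\subsection{Transport and energy inequalities}

The discs shrink with speed $2$, and $b$ is small in $H^4$. Hence, for $k=3,4$,
\begin{equation}\label{trans}
\|\phi(t,v)\|_k\le\|\phi(t,0)\|_k+\int_0^v\|\partial_v\phi\|_k\,dv',\qquad
\|\phi(t,v)\|_k\lesssim\|\phi(t_0,v)\|_k+\int_{t_0}^t\|e_3\phi\|_k\,dt'.
\end{equation}

\begin{lemma}\label{energy}
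Assume \eqref{boot}. If $\Psi$ solves \eqref{hyp} and vanishes on $v=0$, then
\[
\|\Psi\|_\cF^2\lesssim\sum_{j<n}\int_0^{v_1}\|\Psi_j(t_0,v)\|_4^2\,dv+\iint\|f\|_4^2\,dt\,dv .
\]
Let $Z(t,v)$ be the squared flux norm up to $(t,v)$. Terms of $f$ with norm $\lesssim\|\Psi\|_4+Z^{1/2}$ may be omitted from the right side. For the frame $(\partial_1,\partial_2,\partial_t,\partial_v)$ the same holds with any $H^k$ in place of $H^4$.
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{hyp} by $\Omega^2$, and apply $\partial_x^\beta$ with $|\beta|\le4$ to both equations. The commutators are $\lesssim\|\Psi\|_4$ in $L^2$. Up to these and the sources, $\dot\Psi=\partial_x^\beta\Psi$ satisfies
\[
\Omega^2e_3|\dot\Psi_j|^2+\partial_v|\dot\Psi_{j+1}|^2=2\Omega^2\operatorname{Re}\,(e_1+\ii e_2)\langle\dot\Psi_{j+1},\overline{\dot\Psi_j}\rangle .
\]
Integrate with respect to $dt\,dv\,dx$. The derivatives of the coefficients that appear are $\partial_xV$ and $e_3\Omega$, which are bounded. The integrand on the lateral boundary is at least
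\[
(2-O(\eps^{2/3}))(|\dot\Psi_j|^2+|\dot\Psi_{j+1}|^2)-2|\dot\Psi_j||\dot\Psi_{j+1}|\ge0 .
\]
If $Z_0$ is the right side of the asserted inequality, we obtain
\[
Z(t,v)\lesssim Z_0+\int_{t_0}^tZ(t',v)\,dt'+\int_0^vZ(t,v')\,dv'.
\]
The omitted terms contribute only to these two integrals. Multiply by $e^{-C(t+v)}$ with $C$ large and take the supremum. For the flat frame there are no commutators.
\end{proof}

\subsection{Estimates on the null derivatives}

\begin{lemma}\label{null}
Assume \eqref{boot}, and let $\partial$ denote any coordinate derivative. Then
\[
\|\partial F\|_{L^2_{t,v}H^3}\le C_M,\qquad\|\partial V\|_{L^2_{t,v}H^3}\lesssim\eps^{2/3}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{AF}. The bounds for $\partial_xV$, $\partial_vV^+$ and $\partial_tV^-$ follow from \eqref{boot} and \eqref{transport}. By \eqref{hyp}, the derivatives $\partial_tW_j$ for $j\le3$ and $\partial_vW_j$ for $j\ge1$ are $O(\eps^{2/3})$ in $L^2_{t,v}H^3$.

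Differentiate the first equation of \eqref{transport} in $t$. At each fixed $t$ the components $W_0,\dots,W_3$ are small in $L^2_vH^4$. So \eqref{trans} and Gr\"onwall's inequality give
\[
\sup_v\|\partial_tV^+\|_3\lesssim\eps^{2/3}+\big\|(\partial_tW_0,\dots,\partial_tW_3,\ \partial_tV^-,\ \eps^2M\partial_tF)\big\|_{L^2_vH^3}.
\]
Now take the norm in $L^2_t$. For $\partial_vV^-$, differentiate the second equation in $v$ and exchange the roles of $t$ and $v$. The initial values are $O(\eps)$ by Proposition \ref{data}. The additional term $\partial_vb^i\,\partial_iV^-$ is already controlled.
\end{proof}

\section{Pointwise estimate on the Yang--Mills curvature}

This is the only step of the existence proof in which the large non-linearity must be confronted. We adapt the argument of \cite{EM} to characteristic data and to an approximate solution of the flat equations.

\begin{proposition}\label{sup}
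Under \eqref{boot} we have $|F|\lesssim1$ on $\cK$.
\end{proposition}

\begin{proof}
In this proof Greek indices refer to the coordinates, and are raised with the flat metric $\eta=-4\,dt\,dv+|dx|^2$. Its time function is $\tau=t+v$. Let $\cD_\mu=\partial_\mu+[\sA_\mu,\cdot]$ and $\Box_\sA=\cD^\mu\cD_\mu$. Let $\Phi$ be the array of frame components of $F$. We call a quantity \emph{negligible} if its norm in $L^1_{t,v}L^\infty_x$ is at most $C_M\eps^{2/3}$.

\emph{Step 1: the flat equations.} The Yang--Mills equations for $g$ show that $J_\nu=\cD^\mu F_{\mu\nu}$ satisfies $|J|\lesssim|V||G|+|\partial V||F|$. By Lemma \ref{null}, $J$ is negligible. We claim that
\begin{equation}\label{wave}
\Box_\sA\Phi=\mathcal Q+\text{negligible},
\end{equation}
where the entries of $\mathcal Q$ are constant multiples of the $[F_{\mu\rho},F_\nu{}^\rho]$.

Indeed, the covariant wave operator of $g$ and $\sA$, applied to $F$, gives the corresponding bracket for $g$ plus $R*F$. In frame components this operator differs from $g^{\mu\nu}\cD_\mu\cD_\nu\Phi$ by $O\big((|V|+|\partial V|)(|\Phi|+|\cD\Phi|)\big)$. Moreover $\Omega^2g^{\mu\nu}-\eta^{\mu\nu}$ is $O(|V|)$ and has only $(v,i)$ and $(i,j)$ entries. The derivatives $\cD\Phi$ and $\cD_i\cD\Phi$ are at most $C_M$ in $L^2_{t,v}L^\infty_x$ by Lemma \ref{null}, and changing the order of two derivatives costs $F*F$. This proves \eqref{wave}.

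\emph{Step 2: the flux through a cone.} Fix an interior point $o$ of $\cK$, and let $z$ be the position vector from $o$. The part of the $\eta$-past of $o$ in $\{t\ge t_0,\ v\ge0\}$ lies in $\cK$. Write the past light cone as $z=r\mathsf L(\omega)$, where $\mathsf L\tau=-1$, and give it the Lorentz invariant measure $d\nu=r\,dr\,d\omega$. In null coordinates, $d\nu$ is $dt\,dv$ times the normalized measure on a circle in $x$. Hence
\begin{equation}\label{nu}
\int_\cK|\phi|\,d\nu\le\|\phi\|_{L^1_{t,v}L^\infty_x}.
\end{equation}
Complete $\mathsf L$ to a null frame $(\mathsf L,\underline{\mathsf L},\mathsf e_1,\mathsf e_2)$ adapted to the round sections of the cone. Put
\[
|F|_{\tan}^2=\sum_B|F(\mathsf L,\mathsf e_B)|^2+|F(\mathsf L,\underline{\mathsf L})|^2+|F(\mathsf e_1,\mathsf e_2)|^2,\qquad\mathcal N(\omega)=\int|F|_{\tan}^2r^2\,dr,
\]
where the integral is over the part of the generator in $\cK$. The flat stress tensor of $F$ has divergence $O(|J||F|)$. The energy identity for $\partial_t+\partial_v$ and Proposition \ref{data} therefore give
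\begin{equation}\label{flux}
\int_{\Sp}\mathcal N\,d\omega\lesssim1 .
\end{equation}
The quadratic expression $\mathcal Q$ vanishes when $F(\underline{\mathsf L},\mathsf e_B)$ are the only non-zero components. Thus $|\mathcal Q|\lesssim|F|_{\tan}|F|$.

\emph{Step 3: the representation formula.} The quantities $|\Phi|$, $|\cD_v\Phi|$, $|\Box_\sA\Phi|$ and $|J|$ are gauge invariant. For the rest of this proof we pass, on the convex set $\cK$, to the radial gauge $z^\mu\sA_\mu=0$. In this gauge
\begin{equation}\label{radial}
\sA_\mu(z)=\int_0^1s\,z^\nu F_{\nu\mu}(sz)\,ds,\qquad
\partial^\mu\sA_\mu(z)=-\int_0^1s^2z^\nu\big(J_\nu+[\sA^\mu,F_{\nu\mu}]\big)(sz)\,ds .
\end{equation}
Let $\Psi=\vartheta(t)\Phi$, where $\vartheta$ increases from $0$ to $1$ and vanishes near $t_0$. Extended by zero, $\Psi$ is smooth on the past of $o$, so $\Psi(o)=-\int\Box\Psi\,d\nu$. We have
\[
\Box\Psi=\vartheta\,\Box_\sA\Phi-\vartheta'\cD_v\Phi-2\partial^\mu[\sA_\mu,\Psi]+[\partial^\mu\sA_\mu,\Psi]-[\sA^\mu,[\sA_\mu,\Psi]].
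\]
By \eqref{radial}, $[\sA_\mu,\Psi]=z^\nu C_{\nu\mu}$ with $C$ smooth and antisymmetric. Its divergence is $\frac12(z^\nu\partial^\mu-z^\mu\partial^\nu)C_{\nu\mu}$, which integrates to zero by Lorentz invariance. Let $\vartheta$ tend to the indicator of $t>t_0$. In the limit the $\vartheta'$ term is $O(1)$, by \eqref{nu} and Proposition \ref{data}. Consequently
\begin{equation}\label{rep}
|F(o)|\lesssim1+\int_\cK\Big(|F|_{\tan}+|\partial^\mu\sA_\mu|+\sum_B|\sA(\mathsf e_B)|^2\Big)|F|\,d\nu .
\end{equation}
Only the components $\sA(\mathsf e_B)$ occur in the last term, because $\sA(\mathsf L)=0$.

\emph{Step 4: conclusion.} By \eqref{radial} and Cauchy--Schwarz,
\[
|\sA(\mathsf e_B)|\le\frac1r\int_0^rr'|F|_{\tan}\,dr'\le(\mathcal N/r)^{1/2}.
\]
The bracket in \eqref{radial} involves only $\sA(\mathsf e_B)$ and $F(\mathsf L,\mathsf e_B)$. Its contribution to $|\partial^\mu\sA_\mu|$ is therefore
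\[
\lesssim r^{-2}\int_0^rr'^2(\mathcal N/r')^{1/2}|F|_{\tan}\,dr'\lesssim\mathcal N/r .
\]
The contribution of $J$ to \eqref{rep} is at most $C_M\eps^{2/3}$, since $s^2\int_\cK|J(sz)|\,d\nu\le\int_\cK|J|\,d\nu$.

Let $\mathcal S(\tau')$ be the supremum of $|F|$ on $\cK\cap\{\tau\le\tau'\}$. On the cone $|F|\le\mathcal S(\tau(o)-r)$. From \eqref{rep}, \eqref{flux} and Cauchy--Schwarz we obtain
\[
\mathcal S(\tau)^2\lesssim1+\int_{t_0}^\tau\mathcal S(\tau')^2\,d\tau'.
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Energy estimates and semi-global existence}

\subsection{Energy estimates for the Yang--Mills components}

We return to the gauge \eqref{gauge}. Proposition \ref{sup} and \eqref{AF} give $|\sA|\lesssim1$. They also bound $\|\sA(t,v)\|_4$ by the flux norm of $F$ up to $(t,v)$. By Moser's inequality, $\|f[F]\|_4\lesssim\|\sA\|_4+\|F\|_4$. Lemma \ref{energy} and Proposition \ref{data} yield
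\[
\|F\|_\cF+\sup\|\sA\|_4\lesssim1 .
\]
The term $(\Gamma,\sA)*G$ of $f[G]$ now has norm $\lesssim\|G\|_4$. For the other two terms,
\[
\|F*F\|_{L^2_{t,v}H^4}\lesssim\|F\|_{L^\infty}\|F\|_\cF\lesssim1,\qquad\|R*F\|_{L^2_{t,v}H^4}\le C_M\eps^{2/3}\le1 .
\]
The initial flux of $G_\rho$ involves only weights $\le3$. Hence $\|G_\rho\|_\cF\lesssim1$.

Finally, integrate the $e_4$-equation for $F$ in \eqref{AF}. The components $(G_4)_0$ and $(G_4)_1$ are bounded in $L^\infty_tL^2_vH^4$. So is $(G_4)_2=(G_1)_1-\ii(G_2)_1$. Thus $\sup\|F\|_4\lesssim1$, and $\mathcal Y\lesssim1$.

\subsection{Energy estimates for the Weyl components}

By \eqref{sources}, Lemma \ref{energy} and Proposition \ref{data}, $\|W\|_\cF\lesssim\eps$. Now apply \eqref{trans}. Every product of two gravitational quantities contributes $O(\eps^{4/3})$, by \eqref{boot}. Equation \eqref{Peq} gives $\|P\|_4\lesssim\eps$. Then \eqref{Cartan} and \eqref{Riem} give $\|\Gamma\|_4\lesssim\eps$. Here we use that, by \eqref{transport}, each transport equation contains only components of $W$ whose flux is controlled in its own direction. Lastly \eqref{frame} gives the same bound for $\log\Omega$, $b^i$ and $e_A^i-\delta_A^i$. This proves \eqref{goal}.

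\subsection{Proof of Theorem \ref{T1}}

We use the standard local theory in the following form. Smooth characteristic data have a unique smooth development in the double null gauge on $\mathcal M_T\cap\{t+v<\tau\}$ for some $\tau>t_0$. If $g$, $g^{-1}$, $\sA$ and all their coordinate derivatives are bounded on such a set, then $\tau$ can be increased. This is Rendall's theorem \cite{Re} combined with the local Cauchy theory \cite{CB}; see \cite[Chapter 16]{Ch} and \cite{Luk} for the argument, and \cite{MY} for the system \eqref{EYM}. It remains to bound the higher derivatives, uniformly in $(t_1,v_1)$. These bounds may depend on the particular pulse.

Write $\Psi=(W,G)$ and $\Upsilon=(V,\sA,F)$, and let $k>4$. The equations \eqref{hyp} for $\Psi$ and the transport equations for $\Upsilon$ are affine in $\Psi$. By Moser's inequalities and \eqref{goal}, all right sides and commutators in their $H^k$ estimates are bounded by
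\[
C_k\big(\|\Psi\|_k+(1+\|\Psi\|_4)\|\Upsilon\|_k\big).
\]
In a transport equation only components with controlled flux in its direction occur. On a square of side $\delta$ in the $(t,v)$-plane, let $N_k$ be the sum of $\sup\|\Upsilon\|_k$ and the $H^k$ flux norm of $\Psi$. Cauchy--Schwarz gives
\[
N_k\le C_k\cdot(\text{norms on the two past sides})+C_k\delta^{1/2}N_k .
\]
We fix $\delta$ small and cover the rectangle by finitely many squares. This bounds all angular derivatives.

Now differentiate the equations in $t$ and $v$, and argue by induction on the number of such derivatives. The highest derivatives solve a linear system of the same structure. Its sources are already controlled, and contain at most one factor derived from $\Psi$. Its data on the two initial cones are smooth, and are determined by ordinary differential equations along the generators. So the same estimate applies. All derivatives are therefore bounded, and $g$ is non-degenerate by \eqref{goal}. This proves Theorem \ref{T1}, with \eqref{goal} valid on all of $\mathcal M_T$.\qed

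\section{The formation of a trapped surface}

\subsection{The energy that remains in the pulse}

For $j=0,1,2$ define
\[
X_j=\eps^{-1}\int_0^vW_j\,dv',\qquad U_j=(X_j,F_j),\qquad E(t,v,\theta)=\int_0^v|U_0|^2\,dv'.
\]
These vanish for $v\le0$, and the $U_j$ are bounded in $H^4$. Let $\cD=\partial+[\sA,\cdot]$ act on $X_j$ as $\partial$. We claim that, for $j=0,1$,
\begin{equation}\label{U}
\cD_tU_j=(\cD_1+\ii\cD_2)U_{j+1}+O(\eps),\qquad\partial_vU_{j+1}=(\cD_1-\ii\cD_2)U_j+O(\eps),
\end{equation}
with errors measured in $L^\infty_{t,v}H^3$. For $F_j$ this follows from \eqref{hyp} and \eqref{goal}. For $X_j$ we integrate the equations \eqref{hyp} for $W$ in $v$. When $j\le1$ they involve only weights $\le3$, and these components of $\eps^{-1}W$ and $G$ are bounded in $L^\infty_tL^2_vH^3$. This proves the claim.

Integrating \eqref{Peq} in the same way gives, with errors in $H^4$ and a constant $c\in\mathbb C$,
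\begin{equation}\label{XP}
X_0=\sqrt2(\sX_{11}+\ii\sX_{12})+O(\eps),\qquad\eps^{-1}(P_{31}+\ii P_{32})=cX_1+O(\eps).
\end{equation}
So $|U_0|^2=|\sX|^2+|\sY|^2+O(\eps)$, and \eqref{Ray} yields
\begin{equation}\label{trchi}
\tr\chi=\eps^2t\big(2-tE+O(\eps)\big).
\end{equation}
By \eqref{U}, $E$ is uniformly Lipschitz in $(t,x)$.

\begin{proposition}\label{retain}
Let $0\le\zeta\le1$ be a Lipschitz function on $\Sp$, and let $s,\ell\in[0,1]$. For $t_0\le t\le T$,
\[
2\ell\int\zeta E(t,1)\,d\omega\ge\int\zeta\Big(\int_{s-2\ell}^sE(t_0,v)\,dv-t\int_0^s|U_1|^2(t_0,v)\,dv\Big)d\omega-C\eps\big(1+\|\mathring\nabla\zeta\|_{L^1}\big).
\]
\end{proposition}

\begin{proof}
A change of the centre of the chart rotates $(e_1,e_2)$ by an angle that is independent of $t$ and $v$. Hence $|U_j|$ and the bounded vector fields $Z_j=2\operatorname{Re}\big(\langle U_{j+1},\overline{U_j}\rangle(e_1+\ii e_2)\big)$ are globally defined. By \eqref{U},
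\begin{equation}\label{cons}
\partial_t|U_j|^2+\partial_v|U_{j+1}|^2=\dv_{h_0}Z_j+O(\eps),\qquad j=0,1 .
\end{equation}
Put $\mathcal E_j(t,v)=\int\zeta\int_0^v|U_j|^2\,dv'\,d\omega$, and note that $|Z_j\zeta|\lesssim\eps|\mathring\nabla\zeta|$. Up to errors of the size stated in the proposition,
\[
\mathcal E_j(t,v)+\int_{t_0}^t\!\int\zeta|U_{j+1}|^2(t',v)\,d\omega\,dt'=\mathcal E_j(t_0,v).
\]
The case $j=1$ gives $\mathcal E_1(t',s)\le\mathcal E_1(t_0,s)$. Integrating the case $j=0$ over $v\in[s-2\ell,s]$ gives
\[
2\ell\,\mathcal E_0(t,1)\ge\int_{s-2\ell}^s\mathcal E_0(t,v)\,dv\ge\int_{s-2\ell}^s\mathcal E_0(t_0,v)\,dv-\int_{t_0}^t\mathcal E_1(t',s)\,dt'.
\]
Combine the two inequalities.
\end{proof}

\subsection{The front of the pulse}

On $t=t_0$ let $p=(|\sX|^2+|\sY|^2)^{1/2}\le\cI$, extended by zero to $v<0$. Set
\[
m(v)=\int_0^vp\,dv',\qquad K(v)=\int_0^v(v-v')p^2\,dv',
\]
so that $K'(v)=E(t_0,v)+O(\eps)$. We will see that the charge density $U_1$ is essentially bounded by $\lambda m^2$. The next lemma shows that at a steep front the gain in Proposition \ref{retain} exceeds the loss by a factor of order $1/\ell$.

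\begin{lemma}\label{front}
Fix a direction $\theta$, and let $0<\ell\le1$. Suppose that $t_*K(s)=1$ and $t_*K(s-\ell)\le\ell^2$. Then
\[
t_*\big(K(s)-K(s-2\ell)\big)\ge1-\ell^2,\qquad t_*^2\int_0^sm^4\,dv\le40\,\ell .
\]
\end{lemma}

\begin{proof}
The first bound holds because $K$ is non-decreasing. By Cauchy--Schwarz and the convexity of $K$,
\[
m(s-2\ell)^2\le K'(s-2\ell)\le K(s-\ell)/\ell\le\ell/t_* .
\]
For $s-2\ell\le v<s$, Cauchy--Schwarz with the weight $s-v'$ gives
\[
\big(m(v)-m(s-2\ell)\big)^2\le K(s)\log\frac{2\ell}{s-v}.
\]
Since $\int_0^{2\ell}\log^2(2\ell/r)\,dr=4\ell$, we get $t_*^2\int_0^sm^4\le8\ell^2+32\ell\le40\ell$.
\end{proof}

\subsection{The expansion of a graph}

Let $\Sigma$ be a spacelike surface with future null normals $N,\Nb$, normalized by $g(N,\Nb)=-2$ and $\Nb t=1$. Let $\theta_N,\theta_{\Nb}$ be its expansions for $g$, and $\boldsymbol\theta_N,\boldsymbol\theta_{\Nb}$ those for $\mathbf g$. Let $q$ be the gradient of $t|_\Sigma$. From $|Dt|^2=0$ we get $Nt=|q|^2$. Thus
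\[
\boldsymbol\theta_N=\theta_N-2|q|^2/t,\qquad\boldsymbol\theta_{\Nb}=\theta_{\Nb}-2/t .
\]
The mean curvature vector of $\Sigma$ is $\frac12(\theta_N\Nb+\theta_{\Nb}N)$, so $\Delta_\Sigma t=t\tr_\Sigma P+\frac12\theta_N+\frac12\theta_{\Nb}|q|^2$. Therefore
\begin{equation}\label{exp}
\tfrac12\boldsymbol\theta_N=t\,\Delta_\Sigma\log t-t\tr_\Sigma P-\tfrac12\theta_{\Nb}|q|^2 .
\end{equation}
For a section of $\Hb_1$ we have $\Nb=e_3$ and $\theta_{\Nb}=\Gamma_{A3A}=O(\eps)$. Hence $\boldsymbol\theta_{\Nb}<0$, and the section is trapped exactly when $\boldsymbol\theta_N<0$.

Label the generators of $\Hb_1$ by their points $\theta$ at $t=t_0$. The following is a version of the formula of \cite{KLR}. It has an additional first order term, which is bounded but is small only in the weak sense.

\begin{lemma}\label{graph}
Let $\Sigma=\{t=e^{\phi(\theta)}\}\subset\Hb_1\cap\mathcal M_T$, with $\phi$ in a bounded subset of $C^1(\Sp)$. Then
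\[
\frac{\boldsymbol\theta_N}{2\eps^2e^\phi}=\mathring\Delta\phi+B(e^\phi,\theta)\cdot\mathring\nabla\phi+1-\tfrac12e^\phi E(e^\phi,1,\theta)+O\big(\eps(1+\|\phi\|_{C^2})\big).
\]
The vector field $B$ is independent of $\phi$. It is uniformly bounded, uniformly Lipschitz in $t$, and $O(\eps^{-1/2})$ in $C^{1/2}(\Sp)$. For each $t$ and each fixed smooth one-form $\xi$, we have $\int\xi(B)\,d\omega=O(\eps)$.
\end{lemma}

\begin{proof}
In the coordinates $x$ the flow of $e_3$ is the identity plus $O(\eps)$ in $C^{2,1/2}$, since $\|b\|_4\lesssim\eps$. So relabelling by generators changes $E$ and $X_1$ by $O(\eps)$. In the new labels the metric of the spheres is $h_0+\eps k(t)$. Its $t$-derivative is twice the second fundamental form $\Gamma_{A3B}$. Thus $k$ and $\partial_tk$ are bounded in $C^{1,1/2}$ with respect to $h_0$.

The metric of $\Sigma$ is $h_0+\eps k(e^\phi)$. Since $|d\phi|_{h_0}=O(\eps)$,
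\[
\Delta_\Sigma\phi=\eps^2\mathring\Delta\phi+\eps\big\langle\tfrac12d\tr k-\dv k,\ d\phi\big\rangle_{h_0}+O\big(\eps^3(1+\|\phi\|_{C^2})\big),
\]
where $k$ is differentiated at fixed $t$. The vectors $e_A+q_Ae_3$ form an orthonormal frame of $\Sigma$, and $|q|=O(\eps)$. By \eqref{trchi},
\[
\tr_\Sigma P=-\eps^2(1-\tfrac12tE)+2q_AP_{3A}+O(\eps^3).
\]
Insert both formulae in \eqref{exp}, and replace $\eps^{-1}P_{3A}$ by the components of $cX_1$, using \eqref{XP}. This gives the asserted formula, with $\eps B$ a combination of $d\tr k$, $\dv k$ and $tX_1$, regarded as a vector field by means of $h_0$. Note that $|B|_{\mathring\gamma}=|\eps B|_{h_0}$. The bounds on $B$ follow from those on $k$ and from \eqref{U}.

By \eqref{U} and \eqref{XP}, $X_1$ represents $\sqrt2\dv\int_0^v\sX$ up to $O(\eps)$. So $\eps B$ is the $h_0$-divergence of a bounded tensor, up to $O(\eps)$. One integration by parts proves the last assertion.
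\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: the constants.} Let $\mathfrak d$ be the integrand in \eqref{H3}. On $t=t_0$ the angular part of the potential satisfies $|\sA|\le2m$, so $|\hn\sY|\le\mathfrak d+2\lambda mp$. By \eqref{U} and \eqref{XP},
\begin{equation}\label{charge}
|U_1|^2(t_0,v)\le C_1m(v)^4+C\int_0^1\mathfrak d\,dv'+C\eps,
\end{equation}
where $C_1$ is an absolute multiple of $\lambda^2$. Both $\nabla$ and $\hn$ preserve the inner product, so Kato's inequality gives
\begin{equation}\label{Kato}
\eps|\mathring\nabla p|\lesssim\mathfrak d .
\end{equation}
Put $\delta=E_*/(4\cI^2)$. Choose $\Lambda$ so that $|\mathring\Delta\phi|\le2/\delta$ implies $\operatorname{osc}\phi\le\log\Lambda$. Choose $\ell$, the reciprocal of an integer, with
\[
\ell^2+40C_1\ell\le\tfrac12,\qquad\ell\le\delta/(16\Lambda).
\]
Finally set
\[
T_0=\max\{8\Lambda,\ 8\cI^2/E_*^2\},\qquad T_j=\ell^{-2j}T_0,\qquad T=2T_{2/\ell}.
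\]
Suppose that the theorem fails for this $T$. Then there is a sequence of pulses with $\eps\to0$ and $\|\mathfrak d\|_{L^1}\to0$ for which $\Hb_1\cap\mathcal M_T$ contains no trapped sphere. We suppress the index and pass to subsequences freely.

\emph{Step 2: a common scale for many directions.} We have $K'(1)\le\cI^2$ everywhere. So by \eqref{H2}, the set of directions with $K'(1)\ge E_*/2$ has measure at least $2\delta$. On this set $K(1)\ge E_*^2/(8\cI^2)\ge1/T_0$, because $K''\le\cI^2$. Define $s_j(\theta)$ there by $T_jK(s_j)=1$.

The $s_j$ decrease and lie in $[0,1]$. Hence $s_j-s_{j+1}\le\ell$ for at least half of the indices $0\le j<2/\ell$. By averaging, there is one such $j$ for which $s_j-s_{j+1}\le\ell$ on a set $\mathcal U\subset\Sp$ of measure at least $\delta$. We may assume that $j$ is the same along the sequence, and we put $t_*=T_j$. We may also assume that the indicators of $\mathcal U$ converge weak-$*$ to a function $f$. Then $0\le f\le1$, and its mean satisfies $\bar f\ge\delta$.

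For $s\in[0,1]$ put
\[
\mathcal L_s(\theta)=\frac{t_*}{2\ell}\Big(K(s)-K(s-2\ell)-C_1t_*\int_0^sm^4\,dv\Big).
\]
Then $\mathcal L_0=0$. By Lemma \ref{front}, $\sup_s\mathcal L_s\ge1/(4\ell)$ on $\mathcal U$.

\emph{Step 3: a weak lower bound for the energy.} Fix $t\in[8,t_*]$. Call a uniformly bounded sequence of Lipschitz functions $\zeta$ \emph{slow} if $\eps\|\mathring\nabla\zeta\|_{L^1}\to0$. Call a slow sequence $\mathcal L$ a \emph{minorant} if
\[
\liminf\int\zeta\,\big(t_*E(t,1)-\mathcal L\big)\,d\omega\ge0\qquad\text{for every slow }\zeta\ge0 .
\]
Each $\mathcal L_s$ is slow by \eqref{Kato}. It is a minorant by Proposition \ref{retain} and \eqref{charge}.

The maximum of two minorants $\mathcal L,\mathcal L'$ is a minorant. To see this, let $\beta>0$ and $\varsigma=\min\{1,(\mathcal L-\mathcal L')_+/\beta\}$. Then $\varsigma$ is slow and $\max\{\mathcal L,\mathcal L'\}\le\varsigma\mathcal L+(1-\varsigma)\mathcal L'+\beta$. Test $\mathcal L$ with $\varsigma\zeta$ and $\mathcal L'$ with $(1-\varsigma)\zeta$, add, and let $\beta\to0$.

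The functions $\mathcal L_s$ are uniformly Lipschitz in $s$. So $\sup_s\mathcal L_s$ is uniformly approximated by finite maxima. With Step 2 we conclude that
\begin{equation}\label{weak}
\liminf\int\zeta\,t_*E(t,1)\,d\omega\ge\frac1{4\ell}\int\zeta f\,d\omega
\end{equation}
for every fixed smooth $\zeta\ge0$. By density this holds for every non-negative $\zeta\in L^1$.

\emph{Step 4: the surface.} Solve
\[
\mathring\Delta\phi_0=2f/\bar f-2,\qquad\max\phi_0=\log t_* .
\]
Then $\phi_0\in C^{1,1/2}$ and $8\le t_*/\Lambda\le e^{\phi_0}\le t_*$. Consider
\[
\varrho=\tfrac12e^{\phi_0}E(e^{\phi_0},1,\theta)-B(e^{\phi_0},\theta)\cdot\mathring\nabla\phi_0 .
\]
This sequence is bounded, and is $O(\eps^{-1/2})$ in $C^{1/2}$. We may assume that it has a weak-$*$ limit $\varrho_\infty$. Since $E$ and $B$ are uniformly Lipschitz in $t$, we can estimate $\varrho_\infty$ by approximating $e^{\phi_0}$ uniformly by step functions. Lemma \ref{graph} and \eqref{weak} give
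\[
\varrho_\infty\ge\frac f{8\Lambda\ell}\ge\frac{2f}{\bar f}.
\]
Let $\sigma\ge0$ be the mollification of $\varrho_\infty-2f/\bar f$ at scale $\eps$. Let $c_\eps$ be the mean of $\varrho-\sigma$, so that $c_\eps\to2$. Solve
\[
\mathring\Delta\phi=\varrho-\sigma-c_\eps,\qquad\int\phi\,d\omega=\int\phi_0\,d\omega .
\]
The right side is bounded and converges weakly to $\mathring\Delta\phi_0$. By the $W^{2,4}$ estimate and compact embedding, $\phi\to\phi_0$ in $C^1$. In particular $t_0<e^\phi<T$ eventually. By the Schauder estimate, $\|\phi\|_{C^2}\lesssim\eps^{-1/2}$. Lemma \ref{graph} now gives, uniformly on $\Sp$,
\[
\frac{\boldsymbol\theta_N}{2\eps^2e^\phi}=\mathring\Delta\phi-\varrho+1+o(1)=1-c_\eps-\sigma+o(1)\le-1+o(1).
\]
So the graph of $e^\phi$ is eventually trapped. A smooth graph that is close to it in $C^2$ is trapped as well. This is a contradiction.\qed

\section{Pulses of fixed profile and Yang--Mills repulsion}

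\subsection{Proof of Theorem \ref{T3}}

For the data \eqref{profile}, the Raychaudhuri equation is
\[
2\partial_v^2\varpi=-\eps^2t_0^2(|\sX|^2+|\sY|^2)\varpi,\qquad\varpi(0)=1,\quad\partial_v\varpi(0)=\eps^2t_0 .
\]
For $t_0\le4$ and small $\eps$ it follows, in orthonormal components and in every $C^k([0,1]\times\Sp)$, that
\begin{equation}\label{prof}
\varpi=1+O(\eps^2),\qquad\sX=\partial_v\psi+O(\eps),\qquad\sY=-\partial_v\mathcal A+O(\eps).
\end{equation}
To leading order $\sD=\eps\mathring\nabla$ and $\hsD=\eps\mathring\nabla+[\mathcal A,\cdot]$. Hence \eqref{H1} and \eqref{H2} hold with constants that depend only on the profile, and the left side of \eqref{H3} is $O(\eps)$. Part (a) follows from Theorem \ref{T2}.

For (b) we first show that the solution varies slowly in $x$. On $t=t_0$, \eqref{prof} and \eqref{XP} show that $\partial_xU_0$ and $\partial_x\sA_i$ are $O(\eps)$ in $H^3$. By \eqref{U}, $\partial_xU_1=O(\eps)$ in $H^2$ there. Now differentiate \eqref{U} in $x$. The sources are $\sA*\partial_xU+\partial_x\sA*U+O(\eps)$. By \eqref{AF}, $\|\partial_x\sA\|_2$ is bounded by the flux of $\partial_xU$ plus $O(\eps)$. Lemma \ref{energy}, for the flat frame and $H^2$, gives
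\[
\partial_x\sA=O(\eps)\ \text{ in }L^\infty,\qquad\partial_x(U_0,U_1)=O(\eps)\ \text{ in }L^\infty_tL^2_vL^\infty_x .
\]
In particular $X_1=O(\eps)$. From \eqref{cons} and \eqref{U} we obtain at $v=1$, up to errors $O(\eps)$,
\[
\partial_tE=-|F_1|^2,\qquad F_{12}=[\sA_1,\sA_2],\qquad\tfrac12F_{34}=-\sum_i\int_0^1[\sA_i,\partial_v\sA_i]\,dv .
\]

Fix $(t,x)$ and write $\sA_i=v\,\mathsf b_i+\mathsf c_i(v)$, with $\mathsf c_i(0)=\mathsf c_i(1)=0$. Let
\[
\mathsf y^2=\sum_i|\mathsf b_i|^2,\qquad\mathsf z^2=\sum_i\|\mathsf c_i'\|_{L^2}^2,\qquad E_F=\mathsf y^2+\mathsf z^2\le E+O(\eps).
\]
Integration by parts gives $\int[\sA_i,\partial_v\sA_i]=2[\int\mathsf c_i,\mathsf b_i]+\int[\mathsf c_i,\mathsf c_i']$. Here $|\int\mathsf c_i|=|\int(\frac12-v)\mathsf c_i'|\le\|\mathsf c_i'\|_{L^2}/\sqrt{12}$. In the last integral we may subtract the mean of $\mathsf c_i$ and use the periodic Wirtinger inequality. Since $\lambda\le1$, we find, up to $O(\eps)$,
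\[
|F_1|^2\le\frac{\mathsf y^4}4+\Big(\frac{\mathsf y\mathsf z}{\sqrt3}+\frac{\mathsf z^2}{2\pi}\Big)^2\le\frac{\mathsf y^4}4+\frac{5\mathsf y^2\mathsf z^2}{12}+\frac{\mathsf z^4}6=\frac{E_F^2}4-\frac{\mathsf z^2E_F}{12}.
\]
The function $\partial_v\sA_i$ vanishes at $v=0$. It is uniformly $\frac12$-H\"older in $v$, by the flux bound for $G$. So $|\mathsf c'|\ge\mathsf y/2$ on an interval of length $\gtrsim\mathsf y^2$. As $E_F$ is bounded, it follows that $\mathsf z^2\gtrsim E_F^2$.

Choose $c>0$ so small that $\mathsf z^2\ge12cE_F^2$ and that $r\mapsto r^2/4-cr^3$ increases on the range of $E$ and $E_F$. Then
\[
\partial_tE\ge-\tfrac14E^2+cE^3-O(\eps).
\]
As long as $E\ge\frac12$, this gives $\partial_t(1/E)\le\frac14-\frac c2+O(\eps)$. By \eqref{iso}, $1/E(t_0)\le1+O(\eps)$. Hence $1/E\le2-2c+O(\eps)$ up to $t=4$. By \eqref{trchi}, $\tr\chi<0$ on $S_{-a/4,1}$, so this sphere is trapped.\qed

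\subsection{Proof of Theorem \ref{T4}}

If $\tr\chi>0$ throughout $\mathcal M_T$, then $\mathcal M_T$ contains no trapped surface. Indeed, at a minimum of $t$ on a closed spacelike surface, $N=e_4$ is a null normal, and \eqref{exp} gives $\boldsymbol\theta_N\ge\tr\chi>0$. By \eqref{trchi} it therefore suffices to arrange that $tE(t,1,\theta)\le\frac32+O(\eps)$. Recall that now $t_0\le\frac12$.

(a) Consider the equation
\begin{equation}\label{cubic}
\partial_s\varphi=-\int_0^v\varphi^3\,dv',\qquad\varphi=0\ \text{ for }v\le0 .
\end{equation}
It is an ordinary differential equation in each $C^k[0,1]$, and a solution continues as long as it stays bounded. The energy $\mathsf E(s)=2\int_0^1(\partial_v\varphi)^2dv$ satisfies $\mathsf E'=-\varphi(s,1)^4$. So solutions are global to the future.

Solve \eqref{cubic} \emph{backwards} from a smooth non-decreasing function $\varphi_*\not\equiv0$ at $s=0$. For $s<0$ we have $\varphi\ge\varphi_*$ and $\partial_v\varphi\ge|s|\varphi_*^3$. Thus $\mathsf E$ is unbounded to the past, whether or not the solution blows up. Using a translation in $s$ and the symmetry $\varphi\mapsto c\,\varphi(c^2s,v)$, we obtain a solution and $s_1>0$ with
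\[
\mathsf E(0)=\tfrac32,\qquad\mathsf E(s)\le1/T\quad\text{for }s\ge s_1 .
\]

Identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$, and give it $\lambda^{-2}$ times the Euclidean inner product, where $\lambda^2\ge2s_1$. Its coupling constant is then $\lambda$. Let $\mathbf n:\Sp\to\mathbb R^3$ be the inclusion. The profile
\[
\psi=0,\qquad\mathcal A=\lambda\,\varphi(0,v)\,\mathbf n\times d\mathbf n
\]
satisfies \eqref{iso}. It is invariant under $O(3)$, acting on $\mathfrak{su}(2)$ as on pseudovectors. By uniqueness the solution is invariant as well. So $h=r^2\mathring\gamma$ and $\sA=k(t,v)\,\mathbf n\times d\mathbf n$, and the Yang--Mills equations reduce to
\[
\partial_t\partial_vk=-\Omega^2r^{-2}k(k+1)(k+2).
\]
By \eqref{goal}, $\Omega^2r^{-2}=\eps^2(1+O(\eps))$ and $\tilde\varphi=\eps k/\lambda$ is bounded. Hence $\partial_t\partial_v\tilde\varphi=-\lambda^2\tilde\varphi^3+O(\eps)$. Gr\"onwall's inequality gives
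\[
E(t,1)=\mathsf E\big(\lambda^2(t-t_0)\big)+O(\eps).
\]
So $tE\le\frac32+O(\eps)$ for $t\le1$, and $tE\le1+O(\eps)$ for $1\le t\le T$.

(b) Let $\vartheta$ be the polar angle on $\Sp$. Let $\Theta\not\equiv0$ be a smooth trace-free symmetric tensor, supported away from the poles, with $|\Theta|\le1$. Let $\beta\not\equiv0$ be smooth, vanish for $v\le0$, and satisfy $\int_0^1(\beta'^2+\beta''^2)\,dv\le1$. Use \eqref{profile} with
\[
\mathcal A=0,\qquad\psi=\beta(v)\cos(a^{1/2}\vartheta)\,\Theta .
\]
Now \eqref{prof} holds in $C^k$ with respect to $(v,x)$. So \eqref{H1} and \eqref{H2} hold for large $a$, with fixed $\cI$ and $E_*$.

Take a chart with $x^1$ along the meridian. On $t=t_0$ we have $X_0=c_1\beta'(v)\cos(x^1+c_2)+O(\eps)$, with constants $c_1,c_2$ and $|c_1|\le1$. Let $\varphi$ solve $\partial_t\partial_v\varphi=-\varphi$, with $\varphi(t_0)=\beta$ and $\varphi=0$ for $v\le0$. The pair
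\[
\big(c_1\partial_v\varphi\cos(x^1+c_2),\ -c_1\varphi\sin(x^1+c_2)\big)
\]
solves \eqref{U} for $j=0$ without error. Lemma \ref{energy}, applied to its difference with $(X_0,X_1)$, gives $E(t,1)\le\mathsf E(t)+O(\eps)$, where now $\mathsf E=\int_0^1(\partial_v\varphi)^2dv$. We have
\[
\mathsf E'=-\varphi(t,1)^2\le0,\qquad\frac d{dt}\int_0^1(1-v)(\partial_v^2\varphi)^2\,dv=-\mathsf E .
\]
Therefore $t\,\mathsf E(t)\le t_0\int\beta'^2+\int\beta''^2\le1$ for all $t$.\qed

\section{Concluding remarks}

Theorems \ref{T3}(a) and \ref{T4}(a) describe the effect of Yang--Mills repulsion on a short pulse of fixed profile and large amplitude. A strong coupling can expel almost all of the energy from the pulse before it reaches its Schwarzschild radius. It cannot prevent collapse, because the loss is quartic in the field and the focusing is quadratic, and the field is weak at the front.

Two questions are not settled here. First, our region reaches $|u|=a/T$ for every fixed $T$, but we do not reach the range $|u|\gtrsim a^{1/2}$ that is known in vacuum for data of bounded angular frequency \cite{AL}. For non-commuting pulses this would call for long-time bounds on large Yang--Mills fields, which Proposition \ref{sup} does not provide. Second, for fixed $\cI$ and $E_*$ the proof gives $\log T\lesssim\lambda^2\log\lambda$ when $\lambda$ is large. We do not know the optimal dependence of the trapping radius on $\lambda$.

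\end{document}
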